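\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Sublinear Exponent for Directed Steiner Trees\\ with Multiple Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{$q$-Root Steiner Tree with Pedestal} the input is a directed graph on $n$ vertices with $q$ roots and a set $T$ of terminals. The goal is a smallest subgraph in which every root reaches all roots and all terminals. Such\'y [WG 2016] solved this problem in $O(2^{2q+4|T|}\cdot n^{2q+O(1)})$ time. We solve it deterministically in
\[
2^{|T|}\cdot n^{O\left(q\sqrt{\log\log q/\log q}\right)}
\]
time and polynomial space. The dependence on $|T|$ matches the fastest known algorithm for a single root, and the exponent of $n$ is sublinear in $q$. In particular, \textsc{Strongly Connected Steiner Subgraph} with $q$ terminals can be solved in $n^{o(q)}$ time.

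The same bound holds for the more general variant with a trunk. For the unrestricted problem, which is W[1]-hard with respect to $|T|$, we obtain time $n^{o(|T|)}$ for every fixed $q$. The algorithms rely on a fast evaluation of tensor networks, of the kind that underlies the recent refutation of the Exponential Time Hypothesis. We include a full proof of the version we use.
\end{abstract}

\section{Introduction}
Two basic network design problems on directed graphs are \textsc{Directed Steiner Tree} (DST), where one root has to reach a set of terminals, and \textsc{Strongly Connected Steiner Subgraph} (SCSS), where all terminals have to reach one another. Such\'y~\cite{Suchy} introduced a common generalization.

\medskip\noindent
\fbox{\begin{minipage}{0.95\textwidth}
\textsc{$q$-Root Steiner Tree} ($q$-RST)\\
\textbf{Input:} A directed graph $G=(V,A)$, a set $R\subseteq V$ of $q$ roots, and a set $T\subseteq V$ of terminals.\\
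\textbf{Task:} Find the least size of a set $U$ with $R\cup T\subseteq U\subseteq V$ such that in $G[U]$ every root reaches every terminal.
\end{minipage}}
\medskip

He also defined two restrictions. In the variant \emph{with pedestal} ($q$-RST-P), every root must reach every other root as well. This is DST for $q=1$ and SCSS for $T=\emptyset$. In the variant \emph{with trunk} ($q$-RST-T), $G[U]$ must contain a \emph{trunk vertex}, which is reachable from all roots and reaches all terminals. We call a feasible set $U$ a \emph{solution}. Our objective differs from that of~\cite{Suchy} only by the additive term $|R\cup T|$.

We write $n=|V|\ge2$ and $[k]=\{1,\dots,k\}$, take $\log$ to base two, and put
\[
\delta(k)=\sqrt{\frac{\log\log(k+3)}{\log(k+3)}}.
\]

\paragraph*{Known Results}
DST is fixed-parameter tractable with respect to $|T|$~\cite{DW}, and Nederlof~\cite{Nederlof} solves it in $2^{|T|}n^{O(1)}$ time and polynomial space. Feldman and Ruhl~\cite{FR} solve SCSS with $q$ terminals in $n^{2q+O(1)}$ time by means of a token game. Extending this game, Such\'y~\cite{Suchy} obtained time $O(2^{2q+4|T|}n^{2q+O(1)})$ for $q$-RST-P and $O(2^{2q+4|T|}n^{3q+O(1)})$ for $q$-RST-T. Feldmann and Marx~\cite{FM} placed the first of these results in a general dichotomy; their algorithm takes $2^{O(|T|+q\log q)}n^{O(q)}$ time. For the unrestricted problem, the algorithms of~\cite{FR,FM} for arbitrary demands take $n^{O(q|T|)}$ time. Better exponents are known in planar graphs~\cite{CFHM,GKMS,Suchy}. In general graphs we know of no earlier algorithm with exponent $o(q)$, even for SCSS.

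SCSS is W[1]-hard with respect to $q$~\cite{GNS}, and 2-RST is W[1]-hard with respect to $|T|$~\cite{Suchy}. The Exponential Time Hypothesis (ETH) excluded the exponents $o(q/\log q)$ and $o(|T|/\log|T|)$ for these problems~\cite{CFHM,Suchy}, which suggested that the linear exponents were essentially right.

ETH was refuted in October 2026 by manuscripts of Anthropic~\cite{Anthropic} and OpenAI~\cite{OpenAI}, both built on a fast evaluation of tensor networks. The consequences include subexponential algorithms for \textsc{Set Cover} with bounded set size~\cite{KKN}, and $2^{o(n)}$-time algorithms for weighted \textsc{Steiner Tree}~\cite{HM} and, with randomization, for SCSS~\cite{KPSXZ}. These bounds do not improve the exponent of $n$ when there are few terminals. Koana and Kumabe~\cite{KK} show that \textsc{Steiner Tree} has a $2^{o(|T|)}n^{O(1)}$-time algorithm if and only if $\mathrm{FPT}=\mathrm{W}[1]$. They also record that no base smaller than $2$ is known.

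\paragraph*{Our Contribution}
Our main result, Theorem~\ref{thm:main}, solves $q$-RST-P and $q$-RST-T deterministically in $2^{|T|}\cdot n^{O(q\delta(q))}$ time and $n^{O(1)}$ space, where the hidden constants are absolute. Compared with~\cite{Suchy}, the factor $16^{|T|}$ drops to $2^{|T|}$, the exponents $2q$ and $3q$ drop to $o(q)$, and the space becomes polynomial. Theorem~\ref{thm:unrestricted} solves the unrestricted problem in $n^{O(|T|\delta(|T|))}$ time for every fixed $q$. The constants in these exponents are large, so the gain in the exponent is of theoretical interest only.

The game of Feldman and Ruhl keeps about $2q$ tokens on the graph, which is the source of its exponent. Our game has only four tokens. In addition, the player may write the name of a vertex on a note and read the note later, and $2q$ notes always suffice. Checking that the notes read are the notes written is a routing task. It can be carried out by $O(\sqrt q)$ nodes, each pair of which exchanges $O(\log n)$ bits. Counting plays thus amounts to evaluating a tensor network shaped like a clique. This form of the argument also avoids enumerating the $q^{O(q)}$ possible shapes of a solution. Since we count, the terminals can be handled by inclusion--exclusion.

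Several ingredients are due to others. The long chains of nested ears in Lemma~\ref{lem:ears} correspond to the sequences of flips studied in~\cite{FR,CFHM}. Inclusion--exclusion over branching walks is Nederlof's method~\cite{Nederlof}, and the routing is that of a Clos network~\cite{Clos}. Most importantly, the discovery that clique networks can be evaluated with a vanishing fraction of the trivial exponent belongs to~\cite{Anthropic,OpenAI}, and we claim no novelty for Lemma~\ref{lem:network}. We know those manuscripts only through the accounts in~\cite{HM,KKN}. The formulation in~\cite[Theorem~2.2]{KKN} does not cover large tables on few nodes, so we prove the statement we need. Our proof draws on ideas from the non-rigidity of Kronecker powers~\cite{AW,Alman} and on the degree pigeonhole of Croot, Lev, and Pach~\cite{CLP}. It may overlap with the original proofs.

\paragraph*{Organization of the paper}
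Section~\ref{sec:games} shows how to count the plays of a game with notes. Section~\ref{sec:trunk} applies this to $q$-RST-P and $q$-RST-T, and Section~\ref{sec:unrestricted} to the unrestricted problem. Section~\ref{sec:concl} states what remains open.

\section{Games with Notes}\label{sec:games}
\begin{definition}
A \emph{game with notes} is a finite acyclic directed graph, possibly with parallel arcs. Its vertices are \emph{configurations} and its arcs are \emph{moves}. One configuration is \emph{initial} and another is \emph{final}. A move may \emph{write} or \emph{read} one element of a finite set of \emph{notes}. A \emph{play} is a path from the initial to the final configuration on which every note is written as many times as it is read. The \emph{traffic} of a play is the number of its moves that write or read. The \emph{size} of the game is the total number of configurations, moves, and notes.
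\end{definition}

The definition does not require a note to be written before it is read. In our games, time stamps will enforce this. If $\mu$ assigns weights to the moves, then $\mu(\pi)$ denotes the product of the weights along a path $\pi$.

\begin{theorem}\label{thm:games}
Let $\mathcal G$ be a game with notes of size $N$, and let $1\le k\le N$. There are integers $w(\pi)\ge0$, indexed by the plays and depending only on $\mathcal G$ and $k$, with the following properties.
\begin{enumerate}[(i)]
\item If $\pi$ has traffic at most $k$, then $w(\pi)>0$.
\item Given $\mathcal G$, $k$, and nonnegative integer weights $\mu$ of at most $B$ bits, the sum $\sum_\pi w(\pi)\mu(\pi)$ can be computed deterministically in $N^{O(k\delta(k))}B^{O(1)}$ time and $(NB)^{O(1)}$ space.
\end{enumerate}
\end{theorem}

We first evaluate clique networks and then express the sum as such a network.

\subsection{Clique Networks}
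A \emph{clique network} has $K$ nodes, a finite alphabet $\Sigma$, and a function $F_i\colon\Sigma^K\times\Sigma^K\to\mathbb Z$ for each node $i$. Its \emph{value} is
\[
\sum_{x\in\Sigma^{K\times K}}\ \prod_{i}F_i\bigl((x_{ij})_j,\,(x_{ji})_j\bigr).
\]
We think of $x_{ij}$ as a message from node $i$ to node $j$.

\begin{lemma}\label{lem:network}
Let $K=2^d$ with $d\ge2$, and let the values of the $F_i$ have at most $B$ bits. The value of the network can be computed deterministically with
\[
(d\,|\Sigma|)^{O\left(K^2\sqrt{(\log d)/d}\right)}\cdot B^{O(1)}
\]
steps and evaluations of the $F_i$, in space polynomial in $K$, $\log|\Sigma|$, and $B$.
\end{lemma}

The idea is to place the nodes on a hypercube and to deform the value into a polynomial in one variable. For each coordinate of the hypercube there is a point near which little information crosses that coordinate. The degree of the polynomial is so low that short Taylor expansions at these points determine it.

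\begin{proof}
Identify the nodes with $\{0,1\}^d$. Let $\kappa\ge1$ be minimal with $d^\kappa\ge|\Sigma|$, so that $d^\kappa\le d|\Sigma|$. Extending the $F_i$ by zeros, we may take the alphabet to be $[d]^\kappa$. We call the elements of $[d]$ \emph{colors}. A \emph{channel} is a pair $\gamma=(s,h)\in\Gamma:=\{0,1\}^d\times[\kappa]$. Through this channel, every node $u$ sends the $h$-th color of its message to the node $u\oplus s$. Put $m=|\Gamma|=K\kappa$.

We compute modulo a prime $p>3dKm$. Polynomially many such primes, each of polynomial magnitude, determine the value by the Chinese remainder theorem.

\medskip\noindent\emph{Subproblems.}
Consider the matrix
\begin{equation}\label{eq:Q}
Q(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-z&1\end{pmatrix}
\begin{pmatrix}1&z\\0&1\end{pmatrix}
=\begin{pmatrix}1-z^2&2z-z^3\\-z&1-z^2\end{pmatrix},
\end{equation}
with rows and columns indexed by $\{0,1\}$. Its off-diagonal entries are divisible by $z$, and $Q(1)=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

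A \emph{subproblem} of dimension $e$ consists of
\begin{itemize}
\item a set $L\subseteq[d]$ with $|L|=e$;
\item two ordered sets $I,J\subseteq\{0,1\}^L\times\Gamma$ of equal size;
\item for each $v\in\{0,1\}^L$, a function $G_v$ of the colors assigned to those elements of $I$ and of $J$ whose first component is $v$.
\end{itemize}
Each $G_v$ will be one of the $F_i$ with some colors fixed. For variables $z=(z_l)_{l\in L}$ and a channel $\gamma=(s,h)$, define the Kronecker product
\[
M_\gamma(z)=\bigotimes_{l\in L}M_{\gamma,l},\qquad
M_{\gamma,l}=\begin{cases}Q(z_l)&\text{if }s_l=1,\\ \text{the }2\times2\text{ identity}&\text{if }s_l=0.\end{cases}
\]
For colorings $x\in[d]^I$ and $y\in[d]^J$, let $D_{x,y}(z)$ be the $I\times J$ matrix whose entry in row $(u,\gamma)$ and column $(v,\gamma')$ is $M_\gamma(z)[u,v]$ if $\gamma=\gamma'$ and $x(u,\gamma)=y(v,\gamma')$, and is zero otherwise. The task is to evaluate
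\[
\Psi(z)=\sum_{x,y}\det D_{x,y}(z)\prod_vG_v(x,y)
\]
at a given point of $\mathbb F_p^L$.

To recover the network, take $L=[d]$, $I=J=\{0,1\}^d\times\Gamma$, and $z=(1,\dots,1)$. Let $G_v=F_v$, with the outgoing messages read from $x$ and the incoming messages read from $y$. For $\gamma=(s,h)$, the only entry of row $(u,\gamma)$ that can be nonzero lies in column $(u\oplus s,\gamma)$. It is zero if the two colors differ, and otherwise it is a sign independent of the colors. Hence $\det D_{x,y}$ is zero unless every color received equals the color sent, and in that case it is a fixed, easily computed sign. So $\Psi(1,\dots,1)$ is the value of the network up to this sign.

\begin{claim}\label{cl:degree}
For $e\ge1$, the total degree of $\Psi$ is at most $\Delta:=6(\sqrt{e\ln d}+1)\,2^em$.
\end{claim}

To prove the claim, fix $\gamma=(s,h)$ and put $r=\sqrt{e\ln d}$. For $u\in\{0,1\}^L$ let $\varphi(u)=\sum_{l\in L}s_l(u_l-\frac12)$, and for $X\subseteq\{0,1\}^L$ let $\varphi(X)=\sum_{u\in X}\varphi(u)$. By Hoeffding's inequality, the fraction of points $u$ with $|\varphi(u)|>r$ is at most $2\exp(-2r^2/e)=2/d^2$. Since $|\varphi(u)|\le d/2$ always holds,
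\begin{equation}\label{eq:potential}
|\varphi(X)|\le r|X|+2^e/d\qquad\text{for every }X.
\end{equation}

By~\eqref{eq:Q} we have $M_\gamma=M^+M^-M^+$, where $M^+$ and $M^-$ are the Kronecker products of the upper and of the lower triangular factors, with identity factors where $s_l=0$. A nonzero entry $M^\pm[u,v]$ is, up to sign, a monomial of degree $\pm(\varphi(v)-\varphi(u))$. Thus a nonzero minor of $M^\pm$ with rows $X$ and columns $Y$ is homogeneous of degree $\pm(\varphi(Y)-\varphi(X))$. By~\eqref{eq:potential} and the Cauchy--Binet formula, every minor of $M_\gamma$ of order $t$ has degree at most $6(rt+2^e/d)$.

Now group the rows and columns of $D_{x,y}$ by channel and color. The determinant is either zero or, up to sign, a product of $md$ minors of the matrices $M_\gamma$. Their orders sum to $|I|\le2^em$. So its degree is at most $6(r2^em+2^em)=\Delta$, which proves the claim.

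\medskip\noindent\emph{The recursion.}
If $e=0$, we add up the at most $d^{2m}$ terms of $\Psi$. Let $e\ge1$ and let $z\in\mathbb F_p^L$ be the given point. Substitute $z_l(1-\tau/l)$ for the $l$-th variable of $\Psi$, for each $l\in L$. This gives a polynomial $\Phi(\tau)$ of degree at most $\Delta$ with $\Phi(0)=\Psi(z)$. Put $j=\lfloor\Delta/e\rfloor+1$. The $e$ polynomials $(\tau-l)^j$, $l\in L$, are pairwise coprime, and their product has degree greater than $\Delta$. It therefore suffices to compute $\Phi$ modulo each of them.

Fix $l\in L$. After the substitution, write $D_{x,y}=D'+D''$, where $D'$ keeps the entries with $u_l\ne v_l$ and $D''$ keeps those with $u_l=v_l$. All entries of $D'$ are divisible by $\tau-l$. We expand
\begin{equation}\label{eq:laplace}
\det D_{x,y}=\sum_{\substack{I'\subseteq I,\ J'\subseteq J\\|I'|=|J'|}}\pm\det D'[I',J']\cdot\det D''[I\setminus I',J\setminus J'],
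\end{equation}
where the sign depends only on $I'$ and $J'$. Let $\Phi_l$ be obtained from $\Phi$ by keeping only the terms of~\eqref{eq:laplace} with $|I'|<j$. Then $\Phi_l\equiv\Phi\pmod{(\tau-l)^j}$. Every matrix entry has degree at most $3d$, so $\deg\Phi_l\le3dKm<p$. We find $\Phi_l$ by interpolation from its values at $3dKm+1$ points.

To evaluate $\Phi_l$ at a point, enumerate $I'$, $J'$, and the colors of their elements. These determine $\det D'[I',J']$. The remaining matrix $D''[I\setminus I',J\setminus J']$ consists of two blocks, one for each value of $u_l=v_l$. If the blocks are not square, the term vanishes. Otherwise its determinant is the product of the two block determinants, up to a sign independent of the colors. From row $(u,\gamma)$ we extract the factor $M_{\gamma,l}[u_l,u_l]$, which is also independent of the colors. Each block then becomes the matrix of a subproblem on $L\setminus\{l\}$. The two blocks involve disjoint sets of nodes. Hence the sum over the remaining colors is a known scalar times the product of the values of two subproblems of dimension $e-1$. We compute these recursively.

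\medskip\noindent\emph{Resources.}
We have $j=O(2^em\sqrt{(\log d)/e})$. The number of choices of $I'$, $J'$, and their colors is at most
\[
P_e:=\Bigl(\sum_{i<j}\binom{2^em}{i}d^i\Bigr)^2
\le\Bigl(d^{2j}(1+1/d)^{2^em}\Bigr)^2
=d^{O\left(2^em\sqrt{(\log d)/e}\right)}.
\]
A call of dimension $e\ge1$ makes $(Km)^{O(1)}P_e$ field operations and recursive calls. Since $\sum_{e=1}^d2^e/\sqrt e=O(K/\sqrt d)$ and $Km\ge4^d$, the total number of operations and evaluations is
\[
(Km)^{O(d)}\,d^{2m}\prod_{e=1}^dP_e=d^{O\left(Km\sqrt{(\log d)/d}\right)}.
\]
As $d^{Km}\le(d|\Sigma|)^{K^2}$, this is the claimed bound. The recursion has depth $d$, and each level stores polynomially many field elements.
\end{proof}

\subsection{From Games to Networks}
\begin{proof}[Proof of Theorem~\ref{thm:games}]
Let $d\ge2$ be minimal such that $K=2^d$ satisfies $K^2\ge k$, and number the nodes by $[K]$. A message is a triple $x_{ij}=(\alpha_{ij},\beta_{ij},\sigma_{ij})$, where each of $\alpha_{ij}$ and $\beta_{ij}$ is a note or a blank, and $\sigma_{ij}$ is a configuration. Thus $|\Sigma|\le N^3$. Let $\sigma_{0,1}$ and $\sigma_{K,K+1}$ stand for the initial and the final configuration.

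Node $i$ has two roles. First, it relays notes: $F_i$ is zero unless $(\alpha_{ji})_j$ and $(\beta_{ij})_j$ are equal as multisets. Second, it carries out one part of the play. If the relay condition holds, $F_i$ is the sum of $\mu(\pi_i)$ over all paths $\pi_i$, possibly of length zero, from $\sigma_{i-1,i}$ to $\sigma_{i,i+1}$ such that
\begin{itemize}
\item the notes written on $\pi_i$ form the multiset of nonblank entries of $(\alpha_{ij})_j$;
\item the notes read on $\pi_i$ form the multiset of nonblank entries of $(\beta_{ji})_j$.
\end{itemize}

Expand the value of the network as a sum over tuples $(x,\pi_1,\dots,\pi_K)$. The relay conditions imply that all the $\alpha_{ij}$ together form the same multiset as all the $\beta_{ij}$. So in each tuple the concatenation $\pi=\pi_1\cdots\pi_K$ is a play, and the tuple contributes $\mu(\pi)$. The value is therefore $\sum_\pi w(\pi)\mu(\pi)$, where $w(\pi)$ is the number of tuples with concatenation $\pi$. This number does not depend on $\mu$.

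Let $\pi$ have traffic at most $k\le K^2$. Cut it into $K$ consecutive parts, each with at most $K$ moves that write or read. Match every write to a read of the same note. Form a bipartite multigraph on two copies of $[K]$, with an edge $ii'$ for each matched write in part $i$ and read in part $i'$. Its maximum degree is at most $K$, so by K\H{o}nig's theorem it has a proper edge coloring with colors in $[K]$. If an edge $ii'$ has color $j$, set both $\alpha_{ij}$ and $\beta_{ji'}$ to its note. Leave all other entries blank, let $\sigma_{i,i+1}$ be the configuration between parts $i$ and $i+1$, and choose the other $\sigma_{ij}$ arbitrarily. All conditions hold, which proves~(i).

For~(ii), precompute for each pair of configurations the total weight of the paths between them that neither write nor read. This is a polynomial-time dynamic program, as the game is acyclic. To evaluate $F_i$, enumerate all sequences of at most $2K$ writing and reading moves. For each sequence with the right multisets of notes, multiply the weights of its moves by the precomputed weights of the gaps. This takes $N^{O(K)}B^{O(1)}$ time and polynomial space, and the result has $O(NB)$ bits. Finally, $K^2=O(k)$, $\sqrt{(\log d)/d}=O(\delta(k))$, and $K=O(k\delta(k))$. Lemma~\ref{lem:network} now gives~(ii).
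\end{proof}

\section{Solutions with Pedestal or Trunk}\label{sec:trunk}
\begin{theorem}\label{thm:main}
Both $q$-RST-P and $q$-RST-T can be solved by a deterministic algorithm in $2^{|T|}\cdot n^{O(q\delta(q))}$ time and $n^{O(1)}$ space. The hidden constants depend on neither $q$ nor $|T|$.
\end{theorem}

Taking $T=\emptyset$ in $q$-RST-P gives the following.

\begin{corollary}
SCSS with $q$ terminals can be solved in $n^{O(q\delta(q))}=n^{o(q)}$ time and polynomial space.
\end{corollary}

We allow $R$ and $T$ to intersect. The instance $(G,R,T)$ of $q$-RST-P has the same solutions as the instance $(G,R,R\cup T)$ of $q$-RST-T, since any root can serve as the trunk vertex. Moreover, $q\le n$ implies
\begin{equation}\label{eq:absorb}
2^q\le n^{O(q/\log(q+3))}\le n^{O(q\delta(q))}.
\end{equation}
So it suffices to treat $q$-RST-T. We fix a budget $\ell\in[n]$ and decide whether there is a solution of size at most $\ell$.

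\subsection{Ear Sequences}
An \emph{ear} on a vertex set $U$ is a directed walk $a,v_1,\dots,v_t,b$ with $t\ge1$. Its \emph{ends} $a$ and $b$ lie in $U$ and may coincide. Its \emph{inner vertices} $v_1,\dots,v_t$ are distinct and lie outside $U$. An \emph{ear sequence} from $v_0$ is a sequence $E_1,\dots,E_h$, possibly empty, in which $E_i$ is an ear on the set formed by $v_0$ and the inner vertices of the earlier ears. The ear $E_i$ is \emph{local} if $i>1$ and both its ends are inner vertices of $E_{i-1}$. Otherwise it is \emph{remote}.

\begin{lemma}\label{lem:ears}
Let $C$ be a strongly connected directed graph, $v_0\in V(C)$, and $Z\subseteq V(C)$. Then $C$ has an ear sequence from $v_0$ that contains all vertices of $Z$ and has at most $|Z|$ remote ears.
\end{lemma}

\begin{proof}
Let $U$ be the vertex set of an ear sequence, including $v_0$, and let $z\notin U$. We show that the sequence can be extended to contain $z$ so that all new ears but the first are local. Applying this to the vertices of $Z$ in turn proves the lemma.

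Take a path $P$ from $U$ to $z$ and a path $P'$ from $z$ to $U$, each with only one vertex in $U$. Let $x$ be the last vertex of $P'$ that lies on $P$ and outside $U$. It exists because $z$ is such a vertex. Following $P$ up to $x$ and then $P'$ gives an ear $E$ on $U$, which we append. If $x=z$, we are done.

Otherwise $z\notin U':=U\cup V(E)$. By the choice of $x$, the part of $P$ from $x$ to $z$ meets $U'$ only in $x$, which is an inner vertex of $E$. The first vertex $x'$ of $P'$ in $U'$ comes no later than $x$. So $x'\notin U$, and $x'$ is an inner vertex of $E$ too. We repeat the construction with $U'$, the part of $P$ from $x$ to $z$, and the part of $P'$ from $z$ to $x'$. The next ear has ends $x$ and $x'$, so it is local. The process stops because $P$ gets shorter.
\end{proof}

\subsection{The Ear Game}\label{sec:eargame}
The game has four tokens: a \emph{walker} on a vertex $a$, a \emph{target} on $b$, and two \emph{markers} on $a'$ and $b'$. Apart from the initial and the final one, a configuration consists of these four vertices, a \emph{clock} $i\in[7n]$, and a \emph{cost} $c\in[\ell]$. The notes are the pairs in $V\times[7n]$. Moves (2)--(7) below advance the clock by one, so the game is acyclic. A move is available only if the clock and the cost stay in range.
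\begin{enumerate}[(1)]
\item \emph{Begin.} From the initial configuration, put all tokens on a vertex $v$, set the clock to $1$, and set the cost to some $g\ge1$.
\item \emph{Step.} Move the walker along an arc $(a,v)$ and increase the cost by some $g\ge1$.
\item \emph{Close.} If $(a,b)\in A$, move the walker to $b$.
\item \emph{Jump.} If $a=b$, move the walker to $a'$ and the target to $b'$.
\item \emph{Mark.} Move one marker to $a$.
\item \emph{Write.} Write the note $(a,i)$.
\item \emph{Read.} Read a note $(v,i')$ with $i'<i$ and move one marker to $v$.
\item \emph{Finish.} If $a=b$, go to the final configuration.
\end{enumerate}
We say that moves (1) and (2) \emph{place} the vertex $v$ at \emph{price} $g$. The game has size $n^{O(1)}$.

\begin{lemma}\label{lem:strong}
During a play, the tokens stand on placed vertices. Whenever $a=b$, the vertices placed so far induce a strongly connected subgraph.
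\end{lemma}

\begin{proof}
Let $v_0$ be the first placed vertex and $U$ the set of vertices placed so far. We show by induction that all tokens are in $U$ and that, in $G[U]$,
\begin{itemize}
\item $v_0$ reaches every vertex;
\item $b$ reaches $v_0$;
\item every vertex reaches $v_0$ or $a$.
\end{itemize}
When $a=b$, these statements give strong connectivity. They hold after the first move. Moves (2) and (3) preserve them because the walker follows an arc. Before a jump, $G[U]$ is strongly connected, so they hold afterwards. Moves (5) and (6) are harmless. Finally, a note $(v,i')$ that is read must also be written in the play. This can only happen at clock value $i'<i$, with the walker on $v$. Hence $v\in U$.
\end{proof}

The rest of a solution hangs from the placed vertices. An \emph{out-branching walk} at $v$ is a rooted ordered tree with a map to $V$ that sends the root node to $v$ and each parent--child pair to an arc of $G$. It \emph{visits} the vertices in its image, including $v$. Its \emph{size} is the number of nodes other than the root node. An \emph{in-branching walk} is an out-branching walk in the reverse of $G$.

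A \emph{decoration} of a play chooses, for each move that places a vertex $v$ at price $g$, an out-branching walk and an in-branching walk at $v$ of total size $g-1$. It is \emph{covering} if the out-branching walks together visit all of $T$ and the in-branching walks together visit all of $R$.

\begin{lemma}\label{lem:equiv}
If some play has a covering decoration, then there is a solution of size at most $\ell$. Conversely, if there is such a solution, then some play of traffic at most $4q$ has a covering decoration.
\end{lemma}

\begin{proof}
The branching walks of a decoration visit at most $\ell$ vertices in total, including all placed vertices. By Lemma~\ref{lem:strong}, the placed vertices induce a strongly connected subgraph. If the decoration is covering, the visited vertices thus form a solution, and any placed vertex is a trunk vertex.

Conversely, let $H$ be the subgraph induced by a solution of size at most $\ell$. Let $v_0$ be a trunk vertex and $C$ its strong component in $H$. For each $r\in R$, follow a path in $H$ from $r$ to $v_0$ until it first meets $C$, in a vertex $z_r$. Let $U^-$ be the set of vertices outside $C$ on these paths. Lemma~\ref{lem:ears} gives an ear sequence in $C$ from $v_0$ that contains all the $z_r$ and has at most $q$ remote ears. Let $U$ be its vertex set. Let $U^+$ be the set of vertices outside $U$ that are reachable from $v_0$ in $H$.

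A vertex of $U^-$ reaches $v_0$ but is not in $C$, so it is not reachable from $v_0$. Therefore $U$, $U^-$, and $U^+$ are pairwise disjoint, and their sizes sum to at most $\ell$. Breadth-first search from $U$ gives disjoint out-trees, one rooted at each vertex of $U$, that span $U\cup U^+$. In the same way we get disjoint in-trees that span $U\cup U^-$. The out-trees contain $T$ and the in-trees contain $R$.

Begin at $v_0$. For each ear in turn, jump to its ends, step through its inner vertices, and close it. Then finish. The markers must be on the ends of an ear before its jump. For a local ear, we arrange this by two marks while traversing the preceding ear. For a remote ear, we read two notes just before the jump, having written each of them right after its vertex was placed.

This play places each vertex of $U$ once. We choose its price as one plus the sizes of its two trees, and use these trees as the decoration. The total cost is at most $\ell$. There are at most $2q$ reads and equally many writes. There are fewer than $n$ ears, so the clock does not exceed $n+4n+2q\le7n$.
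\end{proof}

\subsection{The Algorithm}
For $X\subseteq T$, let $f^+_t(v)$ be the number of out-branching walks of size $t$ at $v$ that visit no vertex of $X$. Then $f^+_0(v)$ is $1$ for $v\notin X$ and $0$ for $v\in X$. Splitting off the first subtree of the root node gives
\[
f^+_t(v)=\sum_{(v,u)\in A}\ \sum_{i+j=t-1}f^+_i(u)\,f^+_j(v)\qquad(t\ge1).
\]
For $Y\subseteq R$, define $f^-_t(v)$ in the same way for in-branching walks that visit no vertex of $Y$. For $t\le n$ all these numbers can be computed in polynomial time. Give a move that places $v$ at price $g$ the weight
\[
\sum_{i+j=g-1}f^+_i(v)\,f^-_j(v),
\]
and give all other moves weight $1$. Call these weights $\mu_{X,Y}$. Then $\mu_{X,Y}(\pi)$ counts the decorations of $\pi$ whose out-branching walks avoid $X$ and whose in-branching walks avoid $Y$.

Apply Theorem~\ref{thm:games} to the ear game with $k=4q$, and compute
\[
S=\sum_{X\subseteq T}\ \sum_{Y\subseteq R}(-1)^{|X|+|Y|}\sum_\pi w(\pi)\,\mu_{X,Y}(\pi).
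\]
The coefficients $w(\pi)$ are the same for all $X$ and $Y$. By inclusion--exclusion,
\[
S=\sum_\pi w(\pi)\cdot(\text{number of covering decorations of }\pi).
\]
Lemma~\ref{lem:equiv} and Theorem~\ref{thm:games}(i) show that $S>0$ if and only if there is a solution of size at most $\ell$.

We compute the $2^{|T|+q}$ inner sums one at a time, each in $n^{O(q\delta(q))}$ time and $n^{O(1)}$ space, and we try every $\ell\in[n]$. Together with~\eqref{eq:absorb}, this proves Theorem~\ref{thm:main}. An optimal solution can be found with $n$ further runs, by deleting each vertex outside $R\cup T$ whose removal does not change the optimum.

\section{Unrestricted Case}\label{sec:unrestricted}
Without a trunk the problem is W[1]-hard with respect to $|T|$, already for two roots~\cite{Suchy}. A sublinear exponent is still possible.

\begin{theorem}\label{thm:unrestricted}
For every fixed $q$, the problem $q$-RST can be solved deterministically in $n^{O(|T|\delta(|T|))}=n^{o(|T|)}$ time and polynomial space.
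\end{theorem}

\begin{proof}
Assume $T\ne\emptyset$, fix a budget $\ell\in[n]$, and put $k=(8q+4)q^q|T|$. We modify the ear game. All prices are $1$, the cost is limited to $\ell$, and the clock is limited to a sufficiently large multiple of $n+k$. A play consists of \emph{rounds} followed by a final check. Each round has a \emph{label} $L\subseteq R$, chosen at its start. A note records a vertex, the clock value, and the label of the round in which it is written. As before, only notes with an earlier clock value may be read. A round has three stages.
\begin{enumerate}[(a)]
\item Place a vertex and put all tokens on it. Make moves (2)--(7), reading only notes of the current round, and stop at some moment when $a=b$.
\item For each $r\in L$ in turn, read a note of the current round, say with vertex $v$. Unless $v=r$, also read a note of an earlier round whose label contains $r$ and whose vertex $u$ satisfies $(u,v)\in A$.
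\item Make any number of steps, writes, and \emph{relocations}. A relocation reads a note of the current round and puts the walker on its vertex.
\end{enumerate}
The final check reads, for each $t\in T$ in turn, a note with vertex $t$ and label $R$. To enforce these rules, a configuration also stores the label, the clock value at the start of the round, the stage, a position in $L$ or $T$, and one more vertex. For fixed $q$ the game has size $n^{O(1)}$.

\medskip\noindent\emph{From plays to solutions.}
We show by induction over the rounds that a vertex placed in a round with label $L$ is reachable from each $r\in L$ by a path of placed vertices. The proof of Lemma~\ref{lem:strong} shows that the vertices placed in stage~(a) induce a strongly connected subgraph. By stage~(b) and the induction hypothesis, each $r\in L$ reaches this subgraph. Every vertex placed in stage~(c) is reachable from it. The final check now implies that the at most $\ell$ placed vertices form a solution.

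\medskip\noindent\emph{From solutions to plays.}
Let $H$ be the subgraph induced by a solution of size at most $\ell$, with the vertices unreachable from $R$ removed. Let $\rho(v)$ be the set of roots that reach $v$ in $H$. This set is constant on each strong component, and it can only grow along an arc. Call a strong component $C$ a \emph{source} if every arc entering $C$ has a tail $u$ with $\rho(u)\subsetneq\rho(C)$.

Every vertex is reachable from some source through vertices with the same value of $\rho$. For each value of $\rho$, run a breadth-first search from its sources within the vertices of that value. This partitions $V(H)$ into \emph{regions} $D_C\supseteq C$, one per source, such that $\rho$ is constant on $D_C$ and $C$ reaches all of $D_C$ within $D_C$.

Let $C$ be a source and $r\in\rho(C)$. If $r\in C$, put $v_{C,r}=r$. Otherwise let $(u_{C,r},v_{C,r})$ be the arc by which some path from $r$ enters $C$. Then $r\in\rho(u_{C,r})\subsetneq\rho(C)$. Let $W$ be the smallest superset of $T$ that contains all the vertices $u_{C,r}$ whenever it meets $D_C$. Each vertex of $W$ calls for at most $q$ further vertices, all with smaller $|\rho|$. Hence
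\[
|W|\le(1+q+\dots+q^{q-1})\,|T|\le q^q|T|.
\]

We play one round, with label $\rho(C)$, for each source $C$ whose region meets $W$. The rounds are ordered by nondecreasing $|\rho(C)|$. In stage~(a) we follow an ear sequence in $C$ that contains all the $v_{C,r}$ and has at most $q$ remote ears, as in the proof of Lemma~\ref{lem:equiv}. In stage~(b) we use $v_{C,r}$ and $u_{C,r}$; the latter was placed in an earlier round whose label contains $r$. In stage~(c) we treat each vertex of $W\cap D_C$ that is not yet placed. We take a path to it in $D_C$ on which only the first vertex is placed, relocate the walker to that first vertex, and step along the path. The final check succeeds because $\rho(t)=R$ for all $t\in T$. Every note that we need is written right after its vertex is placed.

No vertex is placed twice, so the cost is at most $\ell$. There are at most $|W|$ rounds, each with at most $4q$ reads in stages~(a) and~(b). Stage~(c) needs at most $|W|$ reads over all rounds, and the final check needs $|T|\le|W|$. So the traffic is at most $2(4q+2)|W|\le k$, and the play has $O(n+k)$ moves.

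Theorem~\ref{thm:games} with all weights equal to $1$ therefore decides whether there is a solution of size at most $\ell$. It takes $n^{O(k\delta(k))}=n^{O(|T|\delta(|T|))}$ time and polynomial space.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:concl}
With a pedestal or a trunk, each terminal costs only the factor $2$ that it costs in DST, and the roots contribute a sublinear exponent. Unless $\mathrm{FPT}=\mathrm{W}[1]$, the factor $2^{|T|}$ cannot be replaced by $2^{o(|T|)}$, even for $q=1$~\cite{KK}, and the exponent of $n$ cannot be bounded independently of $q$~\cite{GNS}.

We have not shown that either part of the bound is optimal. The statement we would most like to have is time $2^{\varepsilon|T|}\cdot n^{\varepsilon q+O_\varepsilon(1)}$ for every $\varepsilon>0$. Theorem~\ref{thm:main} achieves the part concerning $q$, but we could not lower the base $2$. Doing so would also solve \textsc{Set Cover} with sets of unbounded size in $(2-\varepsilon)^u$ time, up to polynomial factors, on a universe of size $u$, which is open~\cite{KK}.

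The function $\delta$ comes from Lemma~\ref{lem:network}. Hajiaghayi and Mittal~\cite{HM} report the savings factor $O(1/\sqrt{\log K})$ for the algorithm of~\cite{Anthropic}. If that bound holds for arbitrary node functions over arbitrarily large alphabets, it removes the factor $\sqrt{\log\log q}$ from Theorem~\ref{thm:main}; we have not verified this. Finally, our algorithms keep track of the cost explicitly. It remains open whether a sublinear exponent is possible with exponentially large weights.

\end{document}
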